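\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,cite,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sca}{\mathrm{sc}}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cB}{\overline{\mathbf{B}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tri}{\hspace*{\fill}$\triangle$}

\begin{document}

\title[Critical quantization density for contracting systems]
{The Critical Quantization Density for Self-triggered Stabilization
of Contracting Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

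\begin{abstract}
We determine how coarse a logarithmic state quantizer can be in the
self-triggered stabilization of nonlinear systems whose ideal closed loop is
contracting. Let $c$ be the contraction rate and $\alpha$ the gain of the
measurement error, both in a $p$-norm. All systems with these constants can be
exponentially stabilized without Zeno behavior if and only if the quantization
density $\rho$ satisfies $\rho\ge(\alpha-c)/(\alpha+c)$ when $p<\infty$, and
$\rho\ge1-2c/\alpha$ when $p=\infty$. The previously known sufficient condition
requires at least $\rho>\alpha/(\alpha+2c)$. Above the critical density we give
two explicit schemes, which are formulated for arbitrary norms and need no bound
on the open-loop growth rate. At the critical density, stabilization is achieved
by probing inputs. Below it, we construct a smooth system in which, whatever the
input, some trajectory never leaves one quantization cell. The lower bound
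therefore applies to all controllers, including those with unlimited memory and
an exact model of the plant.
\end{abstract}

\maketitle

\section{Introduction}

\subsubsection*{Motivation and literature review}
A basic question in control with limited information is how coarsely a signal may
be quantized before stabilization becomes impossible. For quadratic stabilization
of single-input linear systems, Elia and Mitter \cite{Elia2001} showed that
logarithmic quantizers are optimal and computed the optimal density. Fu and Xie
\cite{Fu2005} reduced this problem to robust control with a sector-bounded
uncertainty. Coarsest quantizers have since been studied for uncertain linear
systems \cite{Kang2015}, for polar quantization \cite{Gu2013}, and, relative to a
control Lyapunov function, for input-affine systems \cite{Liu2004}. Sufficient
conditions for other nonlinear systems are given in
\cite{Ceragioli2007,Zhou2026}. A bound obtained for static feedback, or for a
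fixed type of Lyapunov function, need not constrain a general controller. Indeed,
suitable inputs can extract much more information from a record of quantized
measurements than a single measurement contains \cite{Delchamps1989}.

Event-triggered control \cite{Tabuada2007} and self-triggered control
\cite{Anta2010} save a second resource, the number of transmissions. In the
latter, a self-triggering mechanism (STM) schedules each measurement in advance.
STMs that see only quantized data were designed for discrete-time linear systems
in \cite{Wakaiki2023,Liu2023}. The work closest to ours is that of Wakaiki
\cite{Wakaiki2025}, who treated continuous-time nonlinear systems by means of
non-Euclidean contraction theory \cite{Davydov2022}.

\subsubsection*{Problem description}
We keep the plant, the logarithmic quantizer, and the zero-order hold of
\cite{Wakaiki2025}. The controller and the STM receive only the quantized state
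at the sampling times. Two conditions are imposed on a ball around the origin:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item Under the ideal feedback $u=g(x)$, the system is contracting with rate $c$.
\item A measurement error $e$ changes the closed-loop vector field by at most
$\alpha\|e\|$.
\end{enumerate}
We ask for which densities $\rho\in(0,1)$ these conditions guarantee exponential
stabilizability without Zeno behavior. A smaller $\rho$ means a coarser
quantizer.

\subsubsection*{Comparisons and contributions}
In \cite[Theorem~4.3]{Wakaiki2025}, stabilization is proved when the open-loop
growth rate is also bounded and
\begin{equation}\label{eq:old}
\Gamma L_{\cl}L_{\op}\,\frac{1-\rho}{2\rho}<\frac{c}{\alpha}.
\end{equation}
Here $\Gamma$ compares the two norms used for the state and the error, and
$L_{\cl},L_{\op}\ge1$ measure how far these norms are from diagonally-weighted
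ones.

First, we replace the left side of \eqref{eq:old} by a quantity that is at most
\[
\min\left\{\Gamma\min\{L_{\cl},L_{\op}\}\frac{1-\rho}{1+\rho},\
\Gamma L_{\cl}\frac{1-\rho}{2}\right\}
\]
(Theorem~\ref{thm:general}). We also remove the open-loop assumption and admit
every initial state in the ball on which (i) and (ii) hold. The gain in $\rho$
comes from decoding the measurement before it is fed to $g$. The first term
corresponds to the classical reconstruction points of \cite{Elia2001,Fu2005}. The
second corresponds to a saturation whose level is a single scalar stored in the
controller.

Second, we find the exact answer when both norms are the $p$-norm
(Theorem~\ref{thm:critical}). This is our main result. All systems satisfying (i)
and (ii) are stabilizable if and only if
\begin{equation}\label{eq:critical_intro}
\rho\ge\frac{\alpha-c}{\alpha+c}\quad(1\le p<\infty),
\qquad
\rho\ge1-\frac{2c}{\alpha}\quad(p=\infty).
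\end{equation}
In particular, for the $\infty$-norm every logarithmic quantizer suffices when
$\alpha\le2c$. Necessity holds for arbitrary causal controllers, and it holds
even among smooth systems satisfying all the system assumptions of
\cite{Wakaiki2025} globally (Theorem~\ref{thm:converse}). The condition
\eqref{eq:critical_intro} is exact for the class, in which the state dimension is
unrestricted. An individual plant may tolerate a coarser quantizer.

\subsubsection*{Paper organization}
Section~\ref{sec:assump} contains the assumptions and two basic estimates.
Section~\ref{sec:log} presents the schemes for general norms. In
Section~\ref{sec:critical} we state the main result and prove sufficiency, and in
Section~\ref{sec:converse} we prove necessity. Section~\ref{sec:example} revisits
the two-tank system of \cite{Wakaiki2025}, and Section~\ref{sec:conclusion} lists
remaining questions.

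\subsubsection*{Notation}
For a norm $\|\cdot\|_*$ on $\R^n$, we write $\B_*(r)$ and $\cB_*(r)$ for the
open and closed balls of radius $r$ about the origin. The associated logarithmic
norm is $\mu_*(A)\coloneqq\lim_{h\to0+}(\|I+hA\|_*-1)/h$, a convex function of
the matrix $A$. The symbols $DF$ and $D^+$ stand for the Jacobian matrix of $F$
and the upper right Dini derivative. Results of \cite{Wakaiki2025} are numbered
as in its arXiv version.

\section{Basic assumptions and system properties}
\label{sec:assump}
In this section, we state the two standing assumptions and show that they already
control the motion of the state between sampling times.

\subsection{Assumptions on nonlinear systems}
Consider the plant $\dot x=f(x,u)$ and the ideal feedback $u=g(x)$, where
$f\colon\R^n\times\R^{n_u}\to\R^n$ and $g\colon\R^n\to\R^{n_u}$ are continuous and
$f(0,g(0))=0$. Set
\[
F(x,e)\coloneqq f\big(x,g(x+e)\big),\qquad F_0(x)\coloneqq F(x,0).
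\]
The following are Assumptions~2.1 and~2.3 of \cite{Wakaiki2025}, on a ball of
finite radius.

\begin{assumption}\label{as:closed}
For a norm $\|\cdot\|_{\cl}$ and constants $c,R\in\R_{>0}$, the map $F_0$ is
locally Lipschitz on $\B_{\cl}(R)$, and $\mu_{\cl}(DF_0(x))\le-c$ almost
everywhere on this ball.
\end{assumption}

\begin{assumption}\label{as:error}
For a norm $\|\cdot\|_{\op}$ and constants $\alpha,\sigma_0\in\R_{>0}$,
\[
\|F(x,e)-F_0(x)\|_{\cl}\le\alpha\|e\|_{\op}
\quad\text{whenever $x\in\B_{\cl}(R)$ and $e\in\B_{\op}(\sigma_0R)$.}
\]
\end{assumption}

Fix $\Gamma,d>0$ such that $\|x\|_{\op}\le\Gamma\|x\|_{\cl}$ on $\R^n$ and
\begin{equation}\label{eq:d}
\|F_0(x)\|_{\cl}\le d\|x\|_{\cl}\quad\text{on $\cB_{\cl}(R)$.}
\end{equation}
Such a $d$ exists because $F_0$ is continuous, vanishes at the origin, and is
Lipschitz near it. Solutions under a constant input need not be unique. All our
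stability statements apply to every maximal solution.

\subsection{Estimates on one sampling interval}
The first lemma is a standard contraction estimate; cf.\ \cite{Davydov2022}.

\begin{lemma}\label{lem:dini}
Suppose that Assumptions~\ref{as:closed} and~\ref{as:error} hold. Let $v\in\R^n$
and $z\in\B_{\cl}(R)$, and let $x$ solve $\dot x=f(x,g(v))$. At each time at
which $x$ lies in the open set
$U\coloneqq\{y\in\B_{\cl}(R):\|v-y\|_{\op}<\sigma_0R\}$, we have
\[
D^+\|x-z\|_{\cl}\le-c\|x-z\|_{\cl}+\|F_0(z)\|_{\cl}+\alpha\|v-x\|_{\op}.
\]
\end{lemma}

\begin{proof}
Fix such a time. Mollify $F_0$ near the segment from $z$ to $x$, and average the
Jacobian of the mollified map over this segment. The resulting matrices are
bounded and, by convexity, have logarithmic norm at most $-c$. Passing to a limit
gives a matrix $A$ with $F_0(x)-F_0(z)=A(x-z)$ and $\mu_{\cl}(A)\le-c$. The claim
follows from
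\[
\dot x=A(x-z)+F_0(z)+\big(F(x,v-x)-F_0(x)\big)
\]
and the definition of $\mu_{\cl}$.
\end{proof}

Define $\nu(\tau)\coloneqq\Gamma\int_0^\tau e^{(\alpha\Gamma-c)s}\,ds$ and
\[
\psi(\tau,z,v)\coloneqq\|v-z\|_{\op}
+\nu(\tau)\big(\|F_0(z)\|_{\cl}+\alpha\|v-z\|_{\op}\big).
\]
This function bounds the measurement error. It takes the place of the open-loop
prediction used in \cite{Wakaiki2025}.

\begin{lemma}\label{lem:step}
Suppose that Assumptions~\ref{as:closed} and~\ref{as:error} hold, and let
$\sigma\in(0,\sigma_0]$ satisfy $\gamma\coloneqq c-\alpha\sigma>0$. Let
$z\in\B_{\cl}(R)$, $v\in\R^n$, $b\in[\|z\|_{\cl},R]$, and $T>0$ satisfy
$\psi(T,z,v)\le\sigma e^{-\gamma T}b$. Then every maximal solution of
$\dot x=f(x,g(v))$, $x(0)=z$, exists on $[0,T]$, and
\begin{equation}\label{eq:step}
\|x(\tau)\|_{\cl}\le e^{-\gamma\tau}b-e^{-c\tau}\big(b-\|z\|_{\cl}\big)<R
\quad\text{for all $\tau\in[0,T]$.}
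\end{equation}
\end{lemma}

\begin{proof}
The function $\psi$ is nondecreasing in $\tau$, and $\psi(T,z,v)<\sigma_0R$.
Hence $z\in U$. As long as $x$ remains in $U$, Lemma~\ref{lem:dini} and
$\|v-x\|_{\op}\le\|v-z\|_{\op}+\Gamma\|x-z\|_{\cl}$ give
\[
D^+\|x-z\|_{\cl}\le(\alpha\Gamma-c)\|x-z\|_{\cl}+\|F_0(z)\|_{\cl}
+\alpha\|v-z\|_{\op}.
\]
By the comparison principle, for such $\tau\le T$,
\begin{equation}\label{eq:err}
\|v-x(\tau)\|_{\op}\le\psi(\tau,z,v)\le\psi(T,z,v)\le\sigma e^{-\gamma\tau}b .
\end{equation}
Lemma~\ref{lem:dini}, with the origin in place of $z$, now yields
$D^+\|x\|_{\cl}\le-c\|x\|_{\cl}+(c-\gamma)e^{-\gamma\tau}b$. Integration gives the
first inequality in \eqref{eq:step}. The middle expression in \eqref{eq:step}
equals $\|z\|_{\cl}$ at $\tau=0$ and is at most $e^{-\gamma\tau}R$, so it is less
than $R$ on $[0,T]$. Together with \eqref{eq:err}, this confines $x$ to a compact
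subset of $U$. Thus $x$ can neither leave $U$ nor cease to exist on $[0,T]$.
\end{proof}

\section{Self-triggered stabilization under logarithmic quantization}
\label{sec:log}
In this section, the norms are arbitrary. We first introduce two decoders and an
STM, and then prove exponential stability.

\subsection{System model}
\subsubsection{Logarithmic quantizer and decoders}
Fix $\rho\in(0,1)$ and $\chi_1,\dots,\chi_n>0$. The quantizer $Q$ of
\cite{Wakaiki2025} acts on the $i$-th coordinate by the odd function $Q_i$ with
\[
Q_i(s)\coloneqq\frac{1+\rho}{2}\rho^j\chi_i
\quad\text{for $\rho^{j+1}\chi_i\le s<\rho^j\chi_i$ and $j\in\Z$.}
\]
The \emph{cell} of a quantized value $q$ is $C(q)\coloneqq Q^{-1}(q)$. Two points
$x,z$ of the same cell satisfy $\rho|z_i|\le|x_i|$ for all $i$. Put
\[
\delta\coloneqq\frac{1-\rho}{1+\rho},\qquad
\xi_i\coloneqq\max\{|x_i|:\|x\|_{\cl}\le1\}.
\]
The \emph{scaling decoder} $V$ and the \emph{saturating decoder} $V^b$, where
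$b\ge0$, are
\[
V(q)\coloneqq(1-\delta^2)q,\qquad
V^b_i(q)\coloneqq\operatorname{sgn}(q_i)
\min\left\{|q_i|,\frac{1+\rho}{2}\xi_ib\right\}.
\]
Their accuracy is described by $\beta_{\sca}\coloneqq\Gamma_{\sca}\delta$ and
$\beta_{\sat}\coloneqq\Gamma_{\sat}(1-\rho)/2$, where
\begin{align*}
\Gamma_{\sca}&\coloneqq\max\{\|e\|_{\op}:\|x\|_{\cl}\le1
\text{ and }|e_i|\le|x_i|\text{ for all }i\},\\
\Gamma_{\sat}&\coloneqq\max\{\|e\|_{\op}:|e_i|\le\xi_i\text{ for all }i\}.
\end{align*}
Let $L$ be defined as $\Gamma_{\sca}$ is, but with $\|e\|_{\cl}$ in place of
$\|e\|_{\op}$.

The map $V\circ Q$ is the sector-bounded quantizer of \cite{Elia2001,Fu2005}; see
\cite{Bullo2006} for the general idea of optimizing reconstruction points. The
level $b$ resembles the zoom parameter of \cite{Brockett2000}, but it is not
communicated to the sensor, whose quantizer remains static.

\subsubsection{Self-triggered control system}
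With $t_0\coloneqq0$, $t_{k+1}\coloneqq t_k+\tau_k$, and
$q_k\coloneqq Q(x(t_k))$, the closed-loop system is
\begin{equation}\label{eq:loop}
\dot x(t)=f\big(x(t),g(v_k)\big),\quad t\in[t_k,t_{k+1});\qquad x(0)=x_0 .
\end{equation}
Each of our schemes specifies $v_k$, a set $S_k$ of possible states, and a
function $B_k$. The \emph{scaling scheme} is memoryless:
\[
v_k\coloneqq V(q_k),\qquad S_k\coloneqq C(q_k)\cap\B_{\cl}(R),\qquad
B_k(z)\coloneqq\|z\|_{\cl}.
\]
The \emph{saturating scheme} stores one number $b_k$:
\[
v_k\coloneqq V^{b_k}(q_k),\qquad S_k\coloneqq C(q_k)\cap\cB_{\cl}(b_k),\qquad
B_k(z)\coloneqq b_k .
\]
Given a threshold $\sigma$, put $\gamma\coloneqq c-\alpha\sigma$ and
$\bar b(q)\coloneqq\sup_{z\in C(q)}\|z\|_{\cl}$. The update rule for $b_k$ is
\[
b_0\coloneqq\min\{R,\bar b(q_0)\},\qquad
b_{k+1}\coloneqq\min\{e^{-\gamma\tau_k}b_k,\bar b(q_{k+1})\}.
\]
For a fixed $\tau_{\max}>0$, both schemes use the STM
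\begin{equation}\label{eq:STM}
\tau_k\coloneqq\max\big\{\tau\in[0,\tau_{\max}]:
\psi(\tau,z,v_k)\le\sigma e^{-\gamma\tau}B_k(z)\text{ for all }z\in S_k\big\}.
\end{equation}

\subsection{Stability analysis}
\subsubsection{Main result for general norms}

\begin{theorem}\label{thm:general}
Suppose that Assumptions~\ref{as:closed} and~\ref{as:error} hold. Let
$\beta=\beta_{\sca}$ for the scaling scheme and $\beta=\beta_{\sat}$ for the
saturating scheme. If $\sigma\in(0,\sigma_0]$ satisfies
\begin{equation}\label{eq:cond}
\beta<\sigma<\frac{c}{\alpha},
\end{equation}
then every solution of \eqref{eq:loop} and \eqref{eq:STM} with
$x_0\in\B_{\cl}(R)$ exists on $\R_{\ge0}$ and has the following properties:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\tau_k\ge\min\{\tau_{\min},\tau_{\max}\}$ for all $k$, where
$\tau_{\min}>0$ is the solution of
\[
e^{\gamma\tau}\big(\beta+(d+\alpha\beta)\nu(\tau)\big)=\sigma .
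\]
\item $\|x(t)\|_{\cl}\le Ke^{-\gamma t}\|x_0\|_{\cl}$ for all $t\ge0$, where
$K=1$ for the scaling scheme and $K=L/\rho$ for the saturating scheme.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with the previous condition]
In \cite{Wakaiki2025}, $L_{\cl}$ is the ratio of the equivalence constants
between $\|\cdot\|_{\cl}$ and a diagonally-weighted $\infty$-norm, and $L_{\op}$
is the same ratio for $\|\cdot\|_{\op}$ and a diagonally-weighted $r$-norm.
Weighted norms are monotone in the absolute values of the coordinates, so
\[
\Gamma_{\sca}\le\Gamma\min\{L_{\cl},L_{\op}\},\qquad
\Gamma_{\sat}\le\Gamma L_{\cl}.
\]
The hypothesis of \cite[Theorem~4.3]{Wakaiki2025} is
$\Gamma L_{\op}\delta<\sigma<\sigma_1\coloneqq2c\rho/(\alpha L_{\cl}(1+\rho))$.
It implies \eqref{eq:cond} for the scaling scheme with the same $\sigma$. The
decay rate obtained there is at most $c(1-\sigma/\sigma_1)$, which is less than
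$\gamma$. Moreover, the initial state there lies in $\B_{\cl}(R/L_{\cl})$, and the
$\chi_i$ are constrained in terms of $R$.

Some decoding is unavoidable. Take $n=1$, $\chi_1=1$, $f(x,u)=-cx+\alpha(u-x)$,
and $g(x)=x$, and let $q=(1+\rho)/2$. If $(1-\rho)/(2\rho)\ge c/\alpha$, then
$\alpha q/(\alpha+c)$ lies in $C(q)$. It is an equilibrium under $u=g(q_k)$ for
any sampling times. \tri
\end{remark}

\subsubsection{Proof of main result}
We need one lemma on the decoding errors.

\begin{lemma}\label{lem:decoder}
Let $x\in\R^n$ and $q=Q(x)$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The error $|V_i(q)-x_i|$ is a continuous function of $x_i$. It is at most
$\delta|x_i|$, with equality exactly when
$x_i\in\{0\}\cup\{\pm\rho^j\chi_i:j\in\Z\}$. In particular,
$\|V(q)-x\|_{\op}\le\beta_{\sca}\|x\|_{\cl}$.
\item If $\|x\|_{\cl}\le b$, then $\|V^b(q)-x\|_{\op}\le\beta_{\sat}b$.
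\end{enumerate}
\end{lemma}

\begin{proof}
Zero coordinates are decoded exactly, so by symmetry we may assume
$\rho\chi\le x_i<\chi$, where $\chi=\rho^j\chi_i$.

(i) We have $V_i(q)=(1+\delta)\rho\chi=(1-\delta)\chi$. As $x_i$ runs through
$[\rho\chi,\chi)$, the ratio $V_i(q)/x_i$ therefore decreases strictly from
$1+\delta$ toward $1-\delta$. This gives the bound, the equality cases, and
continuity at the endpoints. Continuity at zero follows from the bound.

(ii) Put $s\coloneqq\xi_ib$, so that $x_i\le s$. If $\chi\le s$, then
$V^b_i(q)=q_i$, and the error is at most $(1-\rho)\chi/2\le(1-\rho)s/2$. If
$\chi>s$, then $x_i\in[\rho s,s]$, and $V^b_i(q)$ is the midpoint of this
interval. The error is again at most $(1-\rho)s/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We show by induction that $x(t_k)\in S_k\cap\B_{\cl}(R)$. This is clear for
$k=0$. For all $z\in S_k$ we have $\|z\|_{\cl}\le B_k(z)\le R$, and
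Lemma~\ref{lem:decoder} and \eqref{eq:d} give
\[
\psi(\tau,z,v_k)\le\big(\beta+(d+\alpha\beta)\nu(\tau)\big)B_k(z).
\]
Hence the closed set in \eqref{eq:STM} contains
$[0,\min\{\tau_{\min},\tau_{\max}\}]$, which proves (i). By Lemma~\ref{lem:step}
with $z=x(t_k)$ and $b=B_k(z)$, the solution exists on $[t_k,t_{k+1}]$, stays in
$\B_{\cl}(R)$, and satisfies
\[
\|x(t)\|_{\cl}\le e^{-\gamma(t-t_k)}B_k\big(x(t_k)\big)
\]
there. In both schemes it follows that $x(t_{k+1})\in S_{k+1}$ and
$B_{k+1}(x(t_{k+1}))\le e^{-\gamma\tau_k}B_k(x(t_k))$. Thus
$\|x(t)\|_{\cl}\le e^{-\gamma t}B_0(x_0)$ for all $t\ge0$. Since
$\bar b(q_0)\le L\|x_0\|_{\cl}/\rho$, statement (ii) follows.
\end{proof}

The proof remains valid for any smaller inter-sampling times that are bounded
away from zero. Hence \eqref{eq:STM} need not be evaluated exactly.

\begin{remark}[Zooming quantization]
The open-loop assumption can also be removed from the zooming result
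\cite[Theorem~5.3]{Wakaiki2025}. Suppose that
$\|Q_\mu(x)-x\|_{\op}\le\Delta\mu$ on $\B_{\cl}(M\mu)$, and that $M\mu_0\le R$.
Take $v_k=Q_{\mu_k}(x(t_k))$, $S_k=Q_{\mu_k}^{-1}(v_k)\cap\B_{\cl}(M\mu_k)$,
$B_k\equiv M\mu_k$, and $\mu_{k+1}=e^{-\gamma\tau_k}\mu_k$. Under \eqref{eq:cond}
with $\beta=\Delta/M$, the same induction gives (i) and
$\|x(t)\|_{\cl}<M\mu_0e^{-\gamma t}$ for $x_0\in\B_{\cl}(M\mu_0)$. The inequality
stays strict by \eqref{eq:step}. \tri
\end{remark}

\section{Critical quantization density}
\label{sec:critical}
In this section, we characterize the admissible densities for $p$-norms. From now
until the end of Section~\ref{sec:converse}, we fix $p\in[1,\infty]$, write
$\|\cdot\|$ for $\|\cdot\|_p$, and take $\chi_1=\dots=\chi_n=1$. A $p$-norm with
diagonal weights $\theta_i$, together with the choice $\chi_i=\chi_0/\theta_i$
made in \cite{Wakaiki2025}, reduces to this case by rescaling the coordinates.

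\subsection{Main result for $p$-norms}
Let $\mathcal S_p(c,\alpha)$ be the class of all systems $(f,g,R)$, of any
dimensions, that satisfy Assumptions~\ref{as:closed} and~\ref{as:error} with
$\|\cdot\|_{\cl}=\|\cdot\|_{\op}=\|\cdot\|_p$ and $\sigma_0=3$. This value of
$\sigma_0$ only serves to make the probing inputs below admissible. Any larger
value gives the same theorem.

\begin{definition}
A \emph{scheme} is any sequence of maps
$(q_0,\dots,q_k)\mapsto(u_k,\tau_k)\in\R^{n_u}\times\R_{>0}$, where $u_k$ is the
input on $[t_k,t_k+\tau_k)$. It may depend on the plant. A system is
\emph{$\rho$-stabilizable} if, for every $R'\in(0,R)$, there are a scheme and
constants $K,\gamma,\underline\tau>0$ such that all closed-loop solutions with
$\|x_0\|\le R'$ satisfy $\tau_k\ge\underline\tau$ for all $k$ and
$\|x(t)\|\le Ke^{-\gamma t}\|x_0\|$ for all $t\ge0$.
\end{definition}

Set
\[
\kappa\coloneqq\frac c\alpha,\qquad
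\beta_p(\rho)\coloneqq
\begin{cases}
(1-\rho)/(1+\rho)&\text{if $1\le p<\infty$},\\
(1-\rho)/2&\text{if $p=\infty$}.
\end{cases}
\]

\begin{theorem}\label{thm:critical}
Let $p\in[1,\infty]$, $c,\alpha>0$, and $\rho\in(0,1)$. Every system in
$\mathcal S_p(c,\alpha)$ is $\rho$-stabilizable if and only if
$\beta_p(\rho)\le c/\alpha$, that is, if and only if \eqref{eq:critical_intro}
holds.
\end{theorem}

\subsection{Proof of sufficiency}
We have $\Gamma_{\sca}=1$ for every $p$, and $\Gamma_{\sat}=1$ for $p=\infty$.
Theorem~\ref{thm:general} therefore covers the case $\beta_p(\rho)<\kappa$. For
the rest of this section, assume that $\kappa=\beta_p(\rho)$; in particular,
$\kappa<1$. At this density the decrease of the norm may stall at certain levels.
We push the state through such a level by trying finitely many guesses for its
position.

Fix $n$, $R$, and $d$. Let $\mathcal F$ be the family of systems in
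$\mathcal S_p(c,\alpha)$ that have these $n$ and $R$ and satisfy \eqref{eq:d}. We
use only inputs $g(v)$ with $\|v\|\le2R$. By Assumption~\ref{as:error} and
Lemma~\ref{lem:dini}, as long as $x\in\B(R)$,
\begin{equation}\label{eq:speed}
\|\dot x\|\le M\coloneqq(d+3\alpha)R,\qquad
D^+\|x\|\le\alpha\big(\|v-x\|-\kappa\|x\|\big).
\end{equation}

A \emph{maneuver} is a rule that selects $v_k$ and $\tau_k$ from the measurements
received since its start, takes the $\tau_k$ from a fixed finite subset of
$\R_{>0}$, and stops after a bounded number of samples. We write $b\to b'$ if a
single maneuver, for all systems in $\mathcal F$, takes all solutions from
$\cB(b)$ into $\cB(b')$ without leaving $\B(R)$. Maneuvers can be concatenated.
The next two lemmas show that every level can be crossed.

\begin{lemma}\label{lem:cross_inf}
Let $p=\infty$ and $b\in(0,R)$. There exist $b_\pm$ with $0<b_-<b<b_+<R$ and
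$b_+\to b_-$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\chi<b<\chi/\rho$ for some $\chi=\rho^j$.} Put
$r(s)\coloneqq\frac12\max\{s-\chi,(1-\rho)\chi\}$. Then
$r(b)<(1-\rho)b/2=\kappa b$. Choose $b_+\in(b,\min\{R,\chi/\rho\})$ and $h>0$ such
that $b'\coloneqq(r(b_+)+Mh)/\kappa<b$. Sample with period $h$, and let $v_k$ be
the center of the box $C(q_k)\cap\cB(b_+)$. If $\|x(t_k)\|\le b_+$, then
$\|v_k-x(t_k)\|\le r(b_+)$, and \eqref{eq:speed} gives
$D^+\|x\|\le-c(\|x\|-b')$ until the next sample. Thus $x$ stays in $\cB(b_+)$. For
any $b_-\in(b',b)$, it lies in $\cB(b_-)$ after a fixed number of samples.

\emph{Case 2: $b=\rho^j$.} Each measurement now reveals whether $\|x\|<b$. Choose
$z_1,\dots,z_N\in\cB(R)$ such that every point of $\B(R)$ is within $\kappa b/8$
of one of them. Put $c_0\coloneqq cb/4$, and note that $c_0\le M$. Choose $T>0$
with $MT\le\min\{\kappa b/8,(R-b)/3\}$ and an integer $\Lambda\ge1+4M/c_0$. Define
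\[
T_l\coloneqq T\Lambda^{-l},\qquad h_l\coloneqq T\Lambda^{l-2N},\qquad
b_+\coloneqq b+\frac{c_0h_1}{2}.
\]
For $l\le N$, the ratio $T_l/h_l$ is a positive integer. The maneuver consists of
stages $l=1,\dots,N$. In stage $l$, apply $v=z_l$ and sample at the times
$h_l,2h_l,\dots$ after the start of the stage. End the stage at the first of these
samples with $\|x\|\ge b$, or after time $T_l$, whichever comes first.

The total duration is at most $T$. Hence a solution starting in $\cB(b_+)$ moves
by at most $MT$ and stays in $\B(R)$. If $\|x(0)\|\le3b/4$, it ends in
$\cB(7b/8)$. Otherwise, $\|x\|\ge b/2$ throughout. In that case, let
$y\coloneqq\|x\|-b$, and choose $l^*$ with $\|x(0)-z_{l^*}\|\le\kappa b/8$. Then
$\|x-z_{l^*}\|\le\kappa b/4$ throughout, and \eqref{eq:speed} gives
\[
D^+y\le M\ \text{ in every stage},\qquad D^+y\le-c_0\ \text{ in stage $l^*$}.
\]

We claim that $y\le c_0h_l/2$ at the start of stage $l$. This holds for $l=1$.
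Suppose that it holds for $l$. The last sampling interval of stage $l$ begins
either at the start of the stage or at a sample with $y<0$. Hence the stage ends
with $y\le c_0h_l/2+Mh_l\le c_0h_{l+1}/2$, which proves the claim.

It follows that $y<0$ at all samples of stage $l^*$. This stage therefore lasts
for the full time $T_{l^*}$ and ends with $y\le-c_0T_{l^*}/2$. The later stages
increase $y$ by at most
\[
M\sum_{l>l^*}T_l\le\frac{MT_{l^*}}{\Lambda-1}\le\frac{c_0T_{l^*}}4 .
\]
We may thus take $b_-\coloneqq\max\{7b/8,\,b-c_0T_N/4\}$.
\end{proof}

For $p<\infty$, we use long and weak probes instead of short and strong ones.

\begin{lemma}\label{lem:cross_p}
The conclusion of Lemma~\ref{lem:cross_inf} also holds for $1\le p<\infty$.
\end{lemma}

\begin{proof}
The set $Z\coloneqq\{0\}\cup\{\pm\rho^j:j\in\Z\}$ is closed and countable. Since
$\kappa=\delta$ and $p<\infty$, Lemma~\ref{lem:decoder}(i) shows that
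\[
W(x)\coloneqq\kappa\|x\|-\|V(Q(x))-x\|
\]
is continuous, nonnegative, and zero exactly on $Z^n$.

Choose a finite set $\mathcal G\subset\R\setminus Z$ such that the \emph{walls}
$\{x:x_i=s\}$, where $s\in\mathcal G$ and $1\le i\le n$, cut $\cB(R)$ into pieces
of diameter at most $\kappa b/4$. Number the pieces $1,\dots,N$, and choose a
point $z_l$ in piece $l$. Let
$\eta\coloneqq\frac12\operatorname{dist}(\mathcal G,Z)>0$, and let $E$ be the set
of points of $\cB(R)$ within distance $\eta$ of a wall. By compactness,
$W\ge w_0$ on $E$ for some $w_0>0$. Next, choose $b_\pm$ outside the countable set
$\{\|x\|:x\in Z^n\}$ such that
\[
\frac b2<b_-<b<b_+<R,\qquad b_+-b_-<\frac{\alpha w_0\eta}{2M}.
\]
There is $w_1\in(0,w_0]$ with $W\ge w_1$ on the two spheres $\|x\|=b_\pm$. Fix
$\eps\in(0,1/4]$ with $3\eps R\le w_1/4$.

The maneuver has $N$ stages of equal length $T$ and samples with period $h$. In
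stage $l$, it applies $v_k\coloneqq(1-\eps)V(q_k)+\eps z_l$. Put
\[
\Psi_l(x)\coloneqq-(1-\eps)W(x)+\eps\big(\|z_l-x\|-\kappa\|x\|\big).
\]
By \eqref{eq:speed} and the triangle inequality,
$D^+\|x\|\le\alpha(\Psi_l(x(t_k))+2Mh)$ on $[t_k,t_{k+1})$. The functions $\Psi_l$
are uniformly continuous on $\cB(R)$. We can therefore fix $h$ so small that, in
stage $l$,
\[
D^+\|x\|\le\alpha\left(\Psi_l(x)+\frac{\eps\kappa b}{8}\right)
\le\alpha\left(-\frac34W(x)+\frac{w_1}4\right).
\]
These inequalities have three consequences:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $D^+\|x\|<0$ when $\|x\|=b_\pm$, so that $\cB(b_-)$ and $\cB(b_+)$ are
forward invariant.
\item $D^+\|x\|\le-\alpha w_0/2$ when $x\in E$.
\item $D^+\|x\|\le-\eps cb/8$ in stage $l$ when $x$ lies in piece $l$ and
$\|x\|\ge b/2$.
\end{enumerate}
Let $T$ be a multiple of $h$ with $T>\eta/M+8(b_+-b_-)/(\eps cb)$.

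Suppose that a solution starts in $\cB(b_+)$ and does not end in $\cB(b_-)$. By
(a), $b_-<\|x\|\le b_+$ on $[0,NT]$. If $x$ touched a wall by time $NT-\eta/M$, it
would remain in $E$ for a further time $\eta/M$. By (b), its norm would drop by
more than $b_+-b_-$, which is impossible. Hence $x$ stays in a single piece $l$
until time $NT-\eta/M$. But then, by (c), its norm drops by more than $b_+-b_-$
during stage $l$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:critical}]
Let $R'\in(0,R)$ and $b_*\coloneqq\inf\{b>0:R'\to b\}$. By
Lemmas~\ref{lem:cross_inf} and~\ref{lem:cross_p} at the level $R'$, we have
$b_*<R'$. If $b_*>0$, the same lemmas at the level $b_*$ and concatenation give
$R'\to b_-$ with $b_-<b_*$, a contradiction. Hence $R'\to\rho R'$, by a maneuver
whose duration is at most some $T_*$.

For $j\ge0$, the variable $\rho^{-j}x$ obeys the system given by
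$\rho^{-j}f(\rho^j\,\cdot\,,\cdot)$ and $g(\rho^j\,\cdot)$, which again belongs to
$\mathcal F$. Moreover, $Q(\rho^{-j}x)=\rho^{-j}Q(x)$. The rescaled maneuver
therefore takes $\cB(\rho^jR')$ into $\cB(\rho^{j+1}R')$ within $\B(\rho^jR)$,
using the same finite set of inter-sampling times.

If $q_0=0$, then $x_0=0$, and the input $g(0)$ keeps $x$ at the origin by
Lemma~\ref{lem:step} with $b=0$. Otherwise, let $j_0\ge0$ be the largest integer
with $C(q_0)\cap\cB(R')\subset\cB(\rho^{j_0}R')$. By maximality, $C(q_0)$ contains
a point of norm greater than $\rho^{j_0+1}R'$, so
$\|x_0\|\ge\rho^{j_0+2}R'$. Run the rescaled maneuvers for $j=j_0,j_0+1,\dots$ in
succession. Then
\[
\|x(t)\|\le\rho^{j_0+\lfloor t/T_*\rfloor}R
\le\frac{R}{\rho^3R'}\,\rho^{t/T_*}\|x_0\|
\quad\text{for all $t\ge0$.}\qedhere
\]
\end{proof}

\section{Non-stabilizability below the critical density}
\label{sec:converse}
In this section, we prove the necessity part of Theorem~\ref{thm:critical}. A
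spurious equilibrium is not enough for this purpose, because a controller with
memory could probe it, as in the previous section. We construct a system whose
state wanders unpredictably among so many points of one cell that no input can
disturb all of its trajectories enough to expel them.

\subsection{Main result below the critical density}

\begin{theorem}\label{thm:converse}
Let $p\in[1,\infty]$ and $\beta_p(\rho)>c/\alpha$. There exist $n$, a globally
Lipschitz $C^\infty$ map $f\colon\R^n\times\R^n\to\R^n$, and a compact set
$\mathcal K$ contained in a single cell $C(q^*)$, $q^*\ne0$, with the following
properties:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $f(x,x)=-cx$ and $\|f(x,u)-f(x,u')\|\le\alpha\|u-u'\|$ for all
$x,u,u'\in\R^n$.
\item For every measurable $u\colon\R_{\ge0}\to\R^n$, the equation
$\dot x=f(x,u(t))$ has a solution with $x(t)\in\mathcal K$ for all $t\ge0$.
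\end{enumerate}
\end{theorem}

With $g(x)=x$, this system belongs to $\mathcal S_p(c,\alpha)$ for every $R$. Its
Jacobian is bounded, so it also satisfies the open-loop Assumption~2.2 of
\cite{Wakaiki2025} on all of $\R^n$.

\begin{proof}[Proof of necessity in Theorem~\ref{thm:critical}]
Take $R'<R$ with $\mathcal K\subset\cB(R')$. Given any scheme, feed it the
constant sequence $q^*,q^*,\dots$. This produces an input on
$[0,\sum_k\tau_k)$, which we extend by zero if the sum is finite. The solution
given by Theorem~\ref{thm:converse}(ii) for this input yields the measurement
$q^*$ at all times. It is therefore a closed-loop solution on
$[0,\sum_k\tau_k)$. Either its sampling times accumulate, or it stays in
$\mathcal K$ forever and does not converge to the origin.
\end{proof}

\subsection{Proof of main result}
The proof of Theorem~\ref{thm:converse} rests on three lemmas.

For $m\ge2$ and vectors of any length, put
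$\|y\|_\circ\coloneqq m^{-1/p}\|y\|_p$, where $1/\infty=0$. On $\R^m$ we have
$\|y\|_\circ\le\|y\|_\infty$. Given $y_-<y_+$, a \emph{pattern} is an element of
$\mathcal A\coloneqq\{y_-,y_+\}^m$. Let $P(a,a')$ be the polygonal path from the
pattern $a$ to the pattern $a'$ that changes the coordinates $1,\dots,m$ one at a
time, in this order. The first lemma says that a random path of this kind stays
far from any given point.

\begin{lemma}\label{lem:patterns}
Let $\beta_p(\rho)>\kappa$. There exist $y_\pm$ with $\rho<y_-<y_+<1$, a random
variable $X$ with values in $\{y_-,y_+\}$, and constants $r_1,r_2,\eta>0$ with
$\kappa r_1<r_2$, such that the following holds for all large $m$. If the
coordinates of $a$ and $a'$ are independent copies of $X$, then, for every
$v\in\R^m$,
\[
\mathbb P\Big(\max_{y\in P(a,a')}\|y\|_\circ>r_1\Big)\le me^{-\eta m},\qquad
\mathbb P\Big(\min_{y\in P(a,a')}\|v-y\|_\circ<r_2\Big)\le me^{-\eta m}.
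\]
\end{lemma}

\begin{proof}
On the $i$-th edge of the path, the coordinates $j\ne i$ are constant and are
independent copies $X_j$ of $X$. By the union bound, it suffices to bound both
probabilities by $e^{-\eta m}$ on each edge.

Let $p=\infty$. Choose $y_\pm$ with $r_2\coloneqq(y_+-y_-)/2>\kappa$, put
$r_1\coloneqq1$, and let $X$ be uniform. The first event is empty. The inequality
$|v_j-X_j|<r_2$ holds for at most one value of $X_j$, so the second event has
probability at most $2^{1-m}$.

Let $p<\infty$. Choose $y_\pm$ with
$\delta'\coloneqq(y_+-y_-)/(y_++y_-)>\kappa$, and let
\[
\mathbb P(X=y_+)=\frac{y_-^{p-1}}{y_-^{p-1}+y_+^{p-1}},\qquad
S\coloneqq\mathbb EX^p .
\]
The point $s^*\coloneqq(1+\delta')y_-=(1-\delta')y_+$ satisfies
$|s^*-X|=\delta'X$. By the choice of the law of $X$, the convex function
$s\mapsto\mathbb E|s-X|^p$ has derivative zero at $s^*$. Therefore
\[
\mathbb E|s-X|^p\ge(\delta')^pS\quad\text{for all $s\in\R$.}
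\]
Choose $r_1>S^{1/p}$ and $r_2<\delta'S^{1/p}$ with $\kappa r_1<r_2$. Let
$\bar v_j$ be the point of $[y_-,y_+]$ nearest to $v_j$. On the $i$-th edge,
\[
m\|y\|_\circ^p\le1+\sum_{j\ne i}X_j^p,\qquad
m\|v-y\|_\circ^p\ge\sum_{j\ne i}|\bar v_j-X_j|^p .
\]
The first sum has mean $(m-1)S$, and the second has mean at least
$(m-1)(\delta')^pS$. Hence there is $s_0>0$, independent of $m$ and $v$, such that
for large $m$ each event forces a one-sided deviation of at least $s_0m$ in the
corresponding sum. The summands are independent and lie in $[0,1]$. By Hoeffding's
inequality \cite{Hoeffding1963}, such a deviation has probability at most
$e^{-2s_0^2m}$.
\end{proof}

The second lemma provides one autonomous system that can play back any sequence of
signals from a finite list. We encode the sequence as in the anti-integrable limit
of Aubry and Abramovici \cite{Aubry1990}, and we use alternating registers as in
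Branicky's simulation of maps by flows \cite{Branicky1995}.

\begin{lemma}\label{lem:generator}
Let $\omega_1,\dots,\omega_N\colon\R\to\R^m$ be smooth with compact support in
$(0,1)$. There exist smooth maps $H\colon\R^4\to\R^4$ and $G\colon\R^4\to\R^m$ and
a compact set $K_0\subset\R^4$ with the following property. For every sequence
$(l_k)_{k\ge0}$ in $\{1,\dots,N\}$, the equation $z'=H(z)$ has a solution
$z\colon\R_{\ge0}\to K_0$ such that
\[
G(z(s))=\omega_{l_k}(s-k)\quad\text{for all $s\in[k,k+1]$ and $k\ge0$.}
\]
\end{lemma}

\begin{proof}
Let $\omega_0\ge0$ be a smooth scalar function with compact support in $(0,1)$ and
integral one. For $0\le l\le N$ and $i\in\{0,1\}$, choose a smooth function
$\omega_l^i$ on $\R^2$ such that
\[
\omega_l^i(\cos\pi s,\sin\pi s)=\sum_{k\in i+2\Z}\omega_l(s-k).
\]
For $1\le l\le N$, let $\varphi_l$ be a smooth function that equals one on
$[l-\frac14,l+\frac14]$ and vanishes outside $(l-\frac12,l+\frac12)$. Write
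$z=(z_0,z_1,z_2,z_3)$. Define $H$ by $z_2'=-\pi z_3$, $z_3'=\pi z_2$, and
\[
z_{1-i}'=4N\omega_0^i(z_2,z_3)\sum_{l=1}^N\varphi_l(z_i)(z_i-l),\qquad i=0,1,
\]
and put
$G(z)\coloneqq\sum_{i=0}^1\sum_{l=1}^N\varphi_l(z_i)\,\omega_l^i(z_2,z_3)$.

Given $(l_k)$, set $l_k\coloneqq1$ for $k<0$. Consider the sequences
$(\zeta_k)_{k\in\Z}$ with $|\zeta_k-l_k|\le1/4$ for all $k$. The map
$\zeta\mapsto\big(l_k+(\zeta_{k+1}-\zeta_{k-1})/(4N)\big)_k$ sends this set into
itself and is a contraction in the supremum metric. Its fixed point satisfies
\[
\zeta_{k+1}-\zeta_{k-1}=4N(\zeta_k-l_k).
\]
Start from $z(0)=(\zeta_0,\zeta_{-1},1,0)$, so that
$(z_2,z_3)=(\cos\pi s,\sin\pi s)$. Let $i\in\{0,1\}$ have the parity of $k$. By
induction on $k$, on the interval $[k,k+1]$ the coordinate $z_i$ is constantly
$\zeta_k$, while $z_{1-i}$ moves monotonically from $\zeta_{k-1}$ to
$\zeta_{k+1}$. This gives the formula for $G(z(s))$, with
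$K_0\coloneqq[0,N+1]^2\times[-1,1]^2$.
\end{proof}

The third lemma selects an infinite sequence of patterns. Two successor sets
appear because the input can delay a transition.

\begin{lemma}\label{lem:selection}
Let $(\mathcal A,\mathbb P)$ be a finite probability space. For $j\ge0$, let
$\mathcal E_j\subset\mathcal A\times\mathcal A$ have product measure at least
$7/8$. Then there are nonempty sets $\mathcal A_j\subset\mathcal A$ such that, for
every $a\in\mathcal A_j$, some $a'\in\mathcal A_{j+1}\cap\mathcal A_{j+2}$
satisfies $(a,a')\in\mathcal E_j$.
\end{lemma}

\begin{proof}
Put $\mathcal A_j^0\coloneqq\mathcal A$ and
\[
\mathcal A_j^{i+1}\coloneqq\{a:(a,a')\in\mathcal E_j\text{ for some }
a'\in\mathcal A_{j+1}^i\cap\mathcal A_{j+2}^i\}.
\]
These sets decrease with $i$. Suppose that $\mathbb P(\mathcal A_j^i)\ge3/4$ for
all $j$. Then $\mathcal A_{j+1}^i\cap\mathcal A_{j+2}^i$ has measure at least
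$1/2$, and the set
$(\mathcal A\setminus\mathcal A_j^{i+1})\times
(\mathcal A_{j+1}^i\cap\mathcal A_{j+2}^i)$ is disjoint from $\mathcal E_j$. Hence
$\mathbb P(\mathcal A_j^{i+1})\ge3/4$, and this bound holds for all $i$ and $j$.
Since $\mathcal A$ is finite, each sequence $(\mathcal A_j^i)_i$ is eventually
constant. Its limit $\mathcal A_j$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
\emph{Step 1: Constants.}
Take $y_\pm,X,r_1,r_2,\eta$ from Lemma~\ref{lem:patterns}. Since
$cr_1<\alpha r_2$, there is $\eps\in(0,1)$ with
\begin{equation}\label{eq:eps}
cr_1+\eps<\alpha(r_2-2\eps),\qquad
(1-\eps)\min\Big\{y_-,\frac{1+\rho}2\Big\}>\rho .
\end{equation}
Put $T\coloneqq2m/\eps$ and $\tau_*\coloneqq\eps/(4c)$. Fix $m$ so large that
Lemma~\ref{lem:patterns} applies and
\begin{equation}\label{eq:m}
T\ge\tau_*,\qquad e^{-cT}\le\frac12,\qquad
\Big(1+\frac{3T}{\tau_*}\Big)me^{-\eta m}\le\frac18 .
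\end{equation}
Each path $P(a,a')$ has $m$ edges of length less than one. We can therefore
parametrize it by a smooth map $Y_{a,a'}$ on $[0,1]$ that is constant near both
endpoints and satisfies $\|Y_{a,a'}'\|_\infty\le2m$. Apply
Lemma~\ref{lem:generator} to the list of all derivatives $Y_{a,a'}'$ to obtain
$H$, $G$, and $K_0$.

\emph{Step 2: The plant.}
Let $n\coloneqq m+5$, and write $\bar x$ for the first $m$ coordinates of
$x\in\R^n$. For an integer $J$, put $\chi\coloneqq\rho^J(1+\rho)/2$. On the
half-space $x_{m+1}>0$, introduce smooth coordinates
$(\lambda,y,z)\in\R_{>0}\times\R^m\times\R^4$ by
\[
x=\lambda\big(y,\ \chi,\ \chi\mathbf 1+\chi^2z\big),\qquad
\mathbf 1\coloneqq(1,1,1,1),
\]
and define
\[
\phi_0(x)\coloneqq c\big(y,\ \chi,\ \chi\mathbf 1+\chi^2z\big)
+\frac\lambda T\big(G(z),\ 0,\ \chi^2H(z)\big).
\]
For a scalar function $\Theta(t)$, the equation $\dot x=-cx+\Theta\phi_0(x)$ is
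equivalent to
\begin{equation}\label{eq:coords}
\dot\lambda=c(\Theta-\lambda),\qquad\dot y=\frac\Theta TG(z),\qquad
\dot z=\frac\Theta TH(z).
\end{equation}
Thus $\Theta$ affects the variables $(y,z)$ only through a change of time.

Let $\mathcal K$ be the compact set given by
\[
\lambda\in[1-\eps,1],\quad y\in[y_-,y_+]^m,\quad\|y\|_\circ\le r_1,\quad
z\in K_0,\quad\|G(z)\|_\infty\le2m .
\]
On $\mathcal K$ we have $\|\phi_0\|_\circ\le cr_1+\eps+O(\chi)$ as $J\to\infty$.
By \eqref{eq:eps}, we can fix $J$ so large that
$\|\phi_0\|_\circ<\alpha(r_2-2\eps)$ on $\mathcal K$ and
\[
\mathcal K\subset\mathcal O\coloneqq(\rho,1)^m\times(\rho^{J+1},\rho^J)^5 .
\]
The open box $\mathcal O$ lies in a single cell. Multiplying $\phi_0$ by a cutoff
function, we obtain a smooth vector field $\phi$ with compact support in
$\mathcal O$ such that $\phi=\phi_0$ on $\mathcal K$ and
$\|\phi\|_\circ\le\alpha(r_2-2\eps)$ everywhere.

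Let $\vartheta\colon\R^m\to[0,1]$ be the convolution of
\[
e\mapsto\min\left\{1,\frac{\max\{0,\|e\|_\circ-\eps/2\}}{r_2-2\eps}\right\}
\]
with a smooth probability density supported in $\{\|e\|_\circ\le\eps/2\}$. Then
$\vartheta(0)=0$, and $\vartheta(e)=1$ whenever $\|e\|_\circ\ge r_2-\eps$.
Moreover, $\vartheta$ is Lipschitz for $\|\cdot\|_\circ$ with constant
$1/(r_2-2\eps)$. Define
\[
f(x,u)\coloneqq-cx+\vartheta(\bar u-\bar x)\,\phi(x).
\]
This map is smooth with bounded first derivatives, and $f(x,x)=-cx$. Furthermore,
\[
\|f(x,u)-f(x,u')\|_\circ\le\alpha\|\bar u-\bar u'\|_\circ\le\alpha\|u-u'\|_\circ .
\]
Since $\|\cdot\|_\circ$ is a constant multiple of $\|\cdot\|_p$, statement (i)
holds.

\emph{Step 3: Transitions that the input rarely disturbs.}
Fix a measurable input $u$. For $j\ge0$, let $\mathcal E_j$ be the set of pairs
$(a,a')$ such that $\|y\|_\circ\le r_1$ on $P(a,a')$ and the set
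\begin{equation}\label{eq:close}
\Big\{t\in[jT,(j+3)T]:\min_{y\in P(a,a')}\|\bar u(t)-y\|_\circ<r_2\Big\}
\end{equation}
has Lebesgue measure at most $\tau_*$. By Lemma~\ref{lem:patterns}, the expected
measure of \eqref{eq:close} is at most $3Tme^{-\eta m}$. Markov's inequality, the
first bound in Lemma~\ref{lem:patterns}, and \eqref{eq:m} show that $\mathcal E_j$
has probability at least $7/8$. Let $\mathcal A_j$ be the sets given by
Lemma~\ref{lem:selection}.

\emph{Step 4: The sequence of patterns.}
We construct times $T_k$, patterns $a_k$, and functions $\lambda(t)$ and $s(t)$
such that
\begin{equation}\label{eq:induction}
s(T_k)=k,\qquad1-\frac\eps2\le\lambda(T_k)\le1,\qquad
a_k\in\mathcal A_{\lfloor T_k/T\rfloor}.
\end{equation}
Start with $T_0=0$, $s(0)=0$, $\lambda(0)=1$, and any $a_0\in\mathcal A_0$.
Suppose that \eqref{eq:induction} holds for $k$, and put
$j\coloneqq\lfloor T_k/T\rfloor$. Choose
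$a_{k+1}\in\mathcal A_{j+1}\cap\mathcal A_{j+2}$ with
$(a_k,a_{k+1})\in\mathcal E_j$, and write $Y_k\coloneqq Y_{a_k,a_{k+1}}$. From
time $T_k$, solve
\begin{equation}\label{eq:reduced}
\dot\lambda=c(\Theta-\lambda),\qquad\dot s=\frac\Theta T,\qquad
\Theta\coloneqq\vartheta\big(\bar u(t)-\lambda Y_k(s-k)\big)
\end{equation}
until the first time $T_{k+1}\le\infty$ at which $s=k+1$. The right side is
measurable in $t$ and locally Lipschitz in $(\lambda,s)$, uniformly in $t$. Hence
an absolutely continuous solution exists, and $0<\lambda\le1$.

Consider $t\le\min\{T_{k+1},(j+3)T\}$ such that $\lambda\ge1-\eps$ on $[T_k,t]$.
On this interval, $\|\lambda Y_k-Y_k\|_\circ\le\eps$. Thus $\Theta=1$ outside the
set \eqref{eq:close}, and $\int_{T_k}^t(1-\Theta)\le\tau_*$. Integrating
\eqref{eq:reduced}, we obtain
\begin{equation}\label{eq:bounds}
1-\lambda(t)\le\frac\eps2e^{-c(t-T_k)}+\frac\eps4,\qquad
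t-T_k-\tau_*\le T\big(s(t)-k\big)\le t-T_k .
\end{equation}
The first bound is at most $3\eps/4$. By continuity, $\lambda>1-\eps$ and
\eqref{eq:bounds} hold up to time $\min\{T_{k+1},(j+3)T\}$. Since $\tau_*\le T$
and $T_k+2T<(j+3)T$, the second bound gives
\[
T\le T_{k+1}-T_k\le2T .
\]
Consequently $\lfloor T_{k+1}/T\rfloor\in\{j+1,j+2\}$. By \eqref{eq:m} and
\eqref{eq:bounds}, we also have $1-\lambda(T_{k+1})\le\eps/2$. This proves
\eqref{eq:induction} for $k+1$. As $T_k\to\infty$, the functions $\lambda$ and $s$
are defined on $\R_{\ge0}$.

\emph{Step 5: The trapped solution.}
Let $y(s)\coloneqq Y_k(s-k)$ for $s\in[k,k+1]$. Lemma~\ref{lem:generator}, applied
to the sequence $(Y_k')_{k\ge0}$, gives a solution $z$ of $z'=H(z)$ in $K_0$ with
$G(z(s))=y'(s)$. Let $x(t)$ be the point with coordinates
$\big(\lambda(t),y(s(t)),z(s(t))\big)$. Then $x(t)\in\mathcal K$ for all $t\ge0$.
By \eqref{eq:reduced}, these coordinates satisfy \eqref{eq:coords} with
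$\Theta(t)=\vartheta(\bar u(t)-\bar x(t))$. Since $\phi=\phi_0$ on $\mathcal K$,
we have $\dot x=f(x,u(t))$ almost everywhere. This proves (ii).
\end{proof}

\begin{remark}[Failure of local stabilization]
The system above is linear near the origin. One can also place a trap at every
scale, by setting
\[
\widetilde f(x,u)\coloneqq-cx+\sum_{j\ge0}\rho^j\,
\vartheta\big(\rho^{-j}(\bar u-\bar x)\big)\,\phi(\rho^{-j}x).
\]
As functions of $x$, the summands are supported in the disjoint boxes
$\rho^j\mathcal O$, and their first derivatives have a common bound. Hence
$\widetilde f$ is globally Lipschitz and satisfies (i). By scaling, it satisfies
(ii) with each $\rho^j\mathcal K$ in place of $\mathcal K$. No scheme stabilizes
this member of $\mathcal S_p(c,\alpha)$ on any neighborhood of the origin. \tri
\end{remark}

\section{Application to a two-tank system}
\label{sec:example}
For the two-tank system in \cite[Section~7]{Wakaiki2025}, the norms are
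$\|x\|_{\cl}=\max\{|x_1|,0.518|x_2|\}$ and $\|x\|_{\op}=\|x\|_\infty$. The
constants found there are $c=0.4$, $\alpha=1.4142$, and $\Gamma=1.9305$, with
$\sigma_0$ arbitrary. For these norms, $\Gamma_{\sca}=\Gamma_{\sat}=\Gamma$.

The second norm was introduced in \cite{Wakaiki2025} to make the open-loop growth
rate small. Since we do not use this rate, we also consider
$\|\cdot\|_{\op}=\|\cdot\|_{\cl}$. The input $u=-0.7979x_1-0.6163x_2$ is added to
the first equation only, so this choice gives $\Gamma=1$ and
$\alpha=0.7979+0.6163/0.518\approx1.9877$.

\begin{table}[ht]
\centering
\caption{Infimum of the densities $\rho$ certified for the two-tank system.}
\label{tab:tank}
\begin{tabular}{c|ccc}\hline
$\|\cdot\|_{\op}$&Condition \eqref{eq:old}&Scaling scheme&Saturating scheme\\\hline
$\|\cdot\|_\infty$&$0.773$&$0.744$&$0.707$\\
$\|\cdot\|_{\cl}$&$0.713$&$0.665$&$0.598$\\\hline
\end{tabular}
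\end{table}

Table~\ref{tab:tank} lists the resulting thresholds. The number of quantization
levels per coordinate and per decade is proportional to $1/\log(1/\rho)$. Passing
from the value $0.773$ reported in \cite{Wakaiki2025} to $0.598$ halves this
number. The comparison concerns only the density, and we make no claim about the
number of samples.

\section{Conclusion}
\label{sec:conclusion}
We identified, for every $p$-norm, the exact set of logarithmic quantization
densities for which contraction of the ideal closed loop guarantees
stabilizability. Above the critical density, a memoryless scheme suffices for
$p<\infty$, and one stored scalar suffices for $p=\infty$. The critical density
itself is admissible. Below it, neither memory, nor knowledge of the model, nor
fast sampling guarantees stabilization.

The dimension used in our construction grows as $\rho$ approaches the critical
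value, and we have not determined the threshold for a prescribed dimension. The
exact threshold for other norms, and the best trade-off between density and
sampling rate, also remain open.

\end{document}
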